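\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Comment on the Friedel sum rule with continuous phase slips:
optimal formulas for a conductor with a leak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the end of a stub leaks, its phase slips become continuous, and its
density of states follows only approximately from the transmission and
reflection phases. We treat an arbitrary coherent conductor with a leak of
any strength. The measured amplitudes at two energies give a closed formula
for the least possible number of states between them, and every larger
number also occurs. The local form of this rule is a sharp lower bound on
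the density of states. If every incident wave loses some flux, no finite
number of further derivatives can improve it. If there are fewer leak
channels than measured channels, amplitudes at other energies give
increasing lower bounds, which for almost all conductors with finitely many
levels become exact after finitely many steps. For the leaky stub we also
obtain the exact Friedel phase from the transmission amplitude alone.
\end{abstract}
\maketitle

The phase of the transmission amplitude of a stub drops by $\pi$ at each
transmission zero \cite{deo96,lee}. Taniguchi and B\"uttiker \cite{tan}
showed that the density of states is governed by a different and continuous
phase, the Friedel phase $\theta_F=\frac12\arg\det S$. Singha Deo
\cite{deo99} allowed electrons to escape through the end of the stub. He
found numerically that, for a weak leak, the slope of the reflection phase
follows the density of states where that of the transmission phase does not,
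and conversely. He left open how a Friedel phase should then be defined.

The difficulty is that only a subunitary block $A$ of $S$ is measured.
Partial densities of states \cite{gas} add up to the total only if the
amplitudes of the leak are included. The slopes of $\arg\det A$ and of the
transmission phase have been expressed as sums over poles and zeros
\cite{chen,kang}, and the Friedel formula has been extended to complex
potentials \cite{guo}. These slopes can be arbitrarily large with either
sign, so they do not bound the density of states. One has to fit the poles
\cite{chen} or reconstruct a rational model \cite{mayo,ben}. In circuit
theory it is known that an impedance in general fixes only a minimum of the
stored energy \cite{brief,schab}, and the derivative of the impedance is a
standard estimate of that energy \cite{yag}. Sharp bounds on time delays in
terms of the complete unitary $S$, and a discussion of what finitely many
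samples leave undetermined, are given in Ref.~\cite{han}. Here we find
optimal formulas in terms of $A$ itself, for any geometry and any leak. To
our knowledge the statements (I)--(IV) below are new.

We consider noninteracting electrons. A conductor has $N$ levels, a Hermitian
Hamiltonian $H$ and couplings $W=(W_1,W_2)$ to $n$ measured channels and $m$
leak channels. Levels coupled to no channel are omitted. With a constant
unitary $S_0$,
\[
S(E)=S_0(1-iW^\dagger\Psi),\qquad \Psi=GW,\qquad
G=(E-H+\tfrac i2WW^\dagger)^{-1}.
\]
These $S$ are exactly the rational matrix functions that are unitary on the
real axis and have no poles in the upper half plane \cite{liv}. The resolvent
identity gives
\begin{equation}
\Psi(E_1)^\dagger\Psi(E_2)=-i\,\frac{S(E_1)^\dagger S(E_2)-1}{E_2-E_1}.
\label{pick}
\end{equation}
A prime denotes $d/dE$. The lifetime matrix \cite{smith} and the density of
states are
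\[
Q=-iS^\dagger S'=\Psi^\dagger\Psi\ge0,\qquad
\rho=-\frac1\pi\im\tr G=\frac{\tr Q}{2\pi}=\frac{\theta_F'}{\pi}.
\]
Let $P$ and $P_h$ be the inclusions of the measured and of the leak channels.
We put
\[
A=P^\dagger SP,\qquad D=(1-A^\dagger A)^{1/2},\qquad
\tilde D=(1-AA^\dagger)^{1/2}.
\]
A constant unitary factor on the left of $S$ does not change $Q$, so any
square block of $S$ may serve as $A$. We write $\|\cdot\|$, $\|\cdot\|_1$ and
$\|\cdot\|_2$ for the operator, trace and Hilbert--Schmidt norms.

For two values $A_1,A_2$ of norm less than one, let $s_j$ be the singular
values of $D_2(1-A_1^\dagger A_2)^{-1}D_1$. Let $\mu_j$ be the eigenvalues
of $1-A_1^\dagger A_2$, with $|\arg\mu_j|<\pi/2$. Define
\begin{align}
\Theta(A_1,A_2)&=\sum_{j=1}^n\left(\arccos s_j+\arg\mu_j\right),
\label{Theta}\\
F(A,A')&=\|\tilde D^{-1}A'D^{-1}\|_1-\im\tr(D^{-2}A^\dagger A').
\label{F}
\end{align}
If a norm equals one, we multiply both arguments by $\lambda$ and let
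$\lambda\uparrow1$. The limits are shown to exist below.

{\bf (I)} {\it Let $E_1<E_2$, $A_i=A(E_i)$ and
$\mathcal N=\int_{E_1}^{E_2}\rho\,dE$. Then
\begin{equation}
\pi\mathcal N\ge\Theta(A_1,A_2). \label{rule}
\end{equation}
Conversely, for any two matrices $A_1,A_2$ of norm at most one, every value
$\mathcal N\ge\Theta/\pi$ is realized by some conductor. It can be chosen
reciprocal $(S=S^T)$ if $A_1$ and $A_2$ are symmetric.}

Without a leak, $\Theta=\frac12\sum\phi_j$, where $e^{i\phi_j}$ are the
eigenvalues of $S(E_1)^\dagger S(E_2)$ and $0\le\phi_j<2\pi$. For
$\mathcal N<1$, Eq.~(\ref{rule}) is then an equality, the usual Friedel sum
rule. For a single measured amplitude it reads
\[
\pi\mathcal N\ge\arcsin\left|\frac{A_2-A_1}{1-A_1^*A_2}\right|
+\arg(1-A_1^*A_2).
\]

{\bf (II)} {\it Let $\rho_0=F(A,A')/\pi$. At every energy
\begin{equation}
0\le\rho-\rho_0\le2\kappa\rho+2\rho_h. \label{local}
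\end{equation}
Here $\kappa=(1-a)/(1+a)$, $a$ is the smallest singular value of $A$, and
$\rho_h=\tr(P_h^\dagger QP_h)/2\pi$ is the density of states injected from
the leak. At any given energy there is a conductor with the same $S$ and $A'$
for which $\rho=\rho_0$.}

The error bound vanishes without a leak, and it has no singularity at a
transmission minimum. For $n=1$ the first term of $F$ is the impedance
derivative used in Ref.~\cite{yag}. Taking for $A$ a transmission amplitude
$t=\sqrt T e^{i\theta_t}$ gives $\pi\rho(1-T)\ge|t'|-T\theta_t'$. Since
$|t'|\ge\sqrt T|\theta_t'|$, the steepness of any phase slip is limited by
$|\theta_t'-\pi\rho|\le\pi\rho/\sqrt T$.

{\bf (III)} {\it Suppose $\|A(E_0)\|<1$. For every integer $p$ and every
number greater than $\rho_0(E_0)$, there is a conductor with the same
$A,A',\dots,A^{(p)}$ at $E_0$ whose density of states at $E_0$ is that
number.}

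If $m<n$, then at each energy some incident waves lose no flux, and more can
be said. Take finitely many pairs $(\epsilon_j,v_j)$ with $\epsilon_j\ne E$
and $D(\epsilon_j)v_j=0$. Put $u_j=A(\epsilon_j)v_j$ and, with $A=A(E)$,
\begin{gather*}
\alpha_j=\frac{u_j-Av_j}{\epsilon_j-E},\qquad
\beta_j=\frac{A^\dagger u_j-v_j}{\epsilon_j-E},\\
g_{jl}=-i\,\frac{u_j^\dagger u_l-v_j^\dagger v_l}{\epsilon_l-\epsilon_j},
\qquad
h_{jl}=\frac{u_j^\dagger\alpha_l-v_j^\dagger\beta_l}{\epsilon_j-E}.
\end{gather*}
For $\epsilon_j=\epsilon_l$ we take $g_{jl}=-iu_j^\dagger A'(\epsilon_j)v_l$.
With $g^+$ the pseudoinverse of $g$, define
\begin{equation}
\rho_1=\frac{\tr(g^+h)}{2\pi}
+\frac1\pi F\Big(A,\;A'-i\sum_{jl}\alpha_jg^+_{jl}\beta_l^\dagger\Big).
\label{rho1}
\end{equation}

{\bf (IV)} {\it For every conductor $\rho_0\le\rho_1\le\rho$, and $\rho_1$
does not decrease when pairs are added. Let $S_0=1$, $m<n$ and $N\ge m$. For
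almost all $H$ and $W$, and also for almost all real ones, $\rho_1=\rho$ as
soon as the pairs include a basis of $\ker D$ at each of $N-m$ distinct
energies.}

The use of lossless directions and of the matrix $g$ is borrowed from
interpolation at spectral zeros \cite{ant,ben}, and it is known that enough
samples determine a rational $A$ \cite{mayo}. What (IV) adds is a closed
formula that needs neither the poles nor $N$ and $m$, and that is a lower
bound at every stage.

We prove (II) first. The inequalities in (I) and (II) use only that $S$ is
unitary and real analytic with $Q\ge0$. They therefore also hold for networks
of wires, with the wave vector as variable.

{\it Proof of (II).} Assume first that $\|A\|<1$. Let $\Psi$ be any matrix
with $\Psi^\dagger\Psi=Q$, and put $X=\Psi P$ and $Y=\Psi S^\dagger P$. Then
$A'=iP^\dagger SQP=iY^\dagger X$. The Gram matrix of the columns of
$(P,S^\dagger P)$ has the inverse
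\[
\begin{pmatrix}1&A^\dagger\\A&1\end{pmatrix}^{-1}
=\begin{pmatrix}D^{-2}&-D^{-2}A^\dagger\\-AD^{-2}&\tilde D^{-2}\end{pmatrix}.
\]
Let $\Pi$ be the orthogonal projector on the span of these columns, and put
$x=XD^{-1}$ and $y=Y\tilde D^{-1}$. It follows that
\[
\tr Q\Pi=\|x\|_2^2+\|y\|_2^2-2\im\tr(D^{-2}A^\dagger A').
\]
Write $y^\dagger x=-i\tilde D^{-1}A'D^{-1}=U\Sigma$, with $U$ unitary and
$\Sigma\ge0$. Then $\|x-yU\|_2^2=\|x\|_2^2+\|y\|_2^2-2\tr\Sigma$, and $U$
minimizes this norm among unitary matrices. Hence
\begin{equation}
\tr Q=2F+\|x-yU\|_2^2+\tr Q(1-\Pi). \label{squares}
\end{equation}
This proves $\rho\ge\rho_0$.

The columns of $(P,S^\dagger P)$ are independent. For any $A'$ we can
therefore define $\hat\Psi$ by $\hat\Psi P=\Sigma^{1/2}D$,
$\hat\Psi S^\dagger P=\Sigma^{1/2}U^\dagger\tilde D$ and
$\hat\Psi(1-\Pi)=0$. The matrix $\hat\Psi^\dagger\hat\Psi$ reproduces $A'$
and makes both remainders in Eq.~(\ref{squares}) vanish. Thus
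\begin{equation}
2F(A,A')=\min\{\tr\hat Q:\ \hat Q\ge0,\ iP^\dagger S\hat QP=A'\}.
\label{var}
\end{equation}

For the upper bound put $X_h=\Psi P_h$ and $B=P^\dagger SP_h$. Since
$BB^\dagger=\tilde D^2$, the matrix $J=B^\dagger\tilde D^{-1}$ is an
isometry. From $S^\dagger P=PA^\dagger+P_hB^\dagger$ we get
\[
y=xA^\dagger+X_hJ,\qquad \tr Q(1-\Pi)=\|X_h\|_2^2-\|X_hJ\|_2^2 .
\]
Let $A=U_0|A|$ be a polar decomposition. Then
$x-yU_0=XD^{-1}(1-|A|)-X_hJU_0$, and $\|D^{-1}(1-|A|)\|^2=\kappa$. The two
remainders in Eq.~(\ref{squares}) therefore add up to at most
$2\kappa\|X\|_2^2+2\|X_h\|_2^2$. This gives Eq.~(\ref{local}).

Now let $\|A\|=1$. Mix the measured outputs with $n$ new channels by a
constant beam splitter of amplitude $\lambda$. The enlarged matrix
$S_\lambda$ has block $\lambda A$ and lifetime matrix $Q\oplus0$, and it tends
to $S\oplus1$ as $\lambda\uparrow1$. If $\hat Q$ is admissible in
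Eq.~(\ref{var}), then $\hat Q\oplus0$ is admissible for $S_\lambda$ and
$\lambda A'$. So $2F(\lambda A,\lambda A')\le\tr\hat Q$. Conversely, the
minimizers for $S_\lambda$ are bounded. Any limit point of them, compressed
to the original channels, is admissible for $S$, and compression does not
increase the trace. Hence the limit defining $F$ exists, and
Eq.~(\ref{var}) holds whenever its admissible set is nonempty.
Equation~(\ref{local}) passes to the limit.

Finally, let $\hat Q$ be a minimizer at $E_0$ and put $\xi=E-E_0$. The
conductor $S(E_0)(1+\frac i2\xi\hat Q)(1-\frac i2\xi\hat Q)^{-1}$ attains
$\rho=\rho_0$ at $E_0$. This proves (II).

{\it Proof of (I).} Assume first that $\|A\|<1$ on $[E_1,E_2]$. We move $A_1$
to the origin by the standard matrix M\"obius map \cite{pot}. Put
$R=(1-A_1^\dagger A)^{-1}$, $\tilde R=(1-AA_1^\dagger)^{-1}$ and
\[
Z=\tilde D_1^{-1}(A-A_1)RD_1=-A_1+\tilde D_1ARD_1 .
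\]
Using $A_1D_1=\tilde D_1A_1$ and multiplying out, one finds
\begin{equation}
\begin{gathered}
1-Z^\dagger Z=D_1R^\dagger D^2RD_1,\qquad
1-ZZ^\dagger=\tilde D_1\tilde R\tilde D^2\tilde R^\dagger\tilde D_1,\\
Z'=\tilde D_1\tilde RA'RD_1,\qquad 1+A_1^\dagger Z=D_1RD_1 .
\end{gathered}
\label{mob}
\end{equation}
By the first three identities, $\tilde D_Z^{-1}Z'D_Z^{-1}$ differs from
$\tilde D^{-1}A'D^{-1}$ only by unitary factors on the two sides. Next take
$\ln\det$ of the first identity, and differentiate with respect to $A$ at
fixed $A^\dagger$, in the direction $A'$. The result is
\[
\tr(D_Z^{-2}Z^\dagger Z')=\tr(D^{-2}A^\dagger A')
+[\ln\det(1-A_1^\dagger A)]' .
\]
Therefore
\begin{equation}
F(A,A')=F(Z,Z')+[\arg\det(1-A_1^\dagger A)]'. \label{cov}
\end{equation}
The eigenvalues of $1-A_1^\dagger A$ stay in the right half plane and are
positive at $E_1$. So the last term integrates to $\sum\arg\mu_j$.

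By Rellich's theorem \cite{kato}, the eigenvalues $\sigma_j^2$ of
$Z^\dagger Z$ and orthonormal eigenvectors $e_j$ can be chosen analytic in
$E$. Choose an orthonormal basis $f_j$ with $Ze_j=\sigma_jf_j$, and put
$z_j=f_j^\dagger Z'e_j$. The trace norm is at least the sum of the moduli of
the diagonal elements, so
\[
F(Z,Z')\ge\sum_j\frac{|z_j|-\sigma_j\im z_j}{1-\sigma_j^2}.
\]
If $\sigma_j$ vanishes identically, its term is nonnegative. Otherwise
$\sigma_j'=\re z_j$ except at finitely many energies. The Cauchy--Schwarz
inequality gives
$|z_j|\ge(1-\sigma_j^2)^{1/2}\re z_j+\sigma_j\im z_j$, so the term is at least
$(\arcsin\sigma_j)'$. (This step is akin to speed limits for angles between
subspaces \cite{alb}.) At $E_1$ all $\sigma_j$ vanish, and at $E_2$
Eq.~(\ref{mob}) gives $1-\sigma_j^2=s_j^2$. We conclude that
\[
\pi\mathcal N\ge\int_{E_1}^{E_2}F(A,A')\,dE\ge\Theta(A_1,A_2).
\]

In general we apply this to $S_\lambda$ and let $\lambda\uparrow1$. To see
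that the limit of $\Theta$ exists, let $A_1^\dagger A_2v=v$. Then
$A_1v=A_2v$ and $D_1v=D_2v=0$. On $\ker(1-A_1^\dagger A_2)$ the two matrices
thus split off a common unitary summand, which contributes zero for every
$\lambda$. On the complement, Eq.~(\ref{Theta}) is continuous at $\lambda=1$.
This proves Eq.~(\ref{rule}).

For the converse we use one-level factors
$b(E)=e^{i\chi}(E-E_c-i\gamma)/(E-E_c+i\gamma)$. With $E_c$ at the middle of
the interval, $\chi$ and $\gamma>0$ can be chosen so that $b(E_1)=1$ and the
phase of $b$ gains any prescribed amount in $(0,2\pi)$. For zero gain we take
$b=1$.

Let $\|A_1\|,\|A_2\|<1$, and let $Z_2$ be the M\"obius image of $A_2$, with
singular values $\sigma_j$. Give $b_j$ the gain $2\arcsin\sigma_j$, and form
the direct sum of the $n$ unitary matrices
\[
\frac12\begin{pmatrix}b_j-1&b_j+1\\b_j+1&b_j-1\end{pmatrix}.
\]
Since $|b_j(E_2)-1|/2=\sigma_j$, constant unitary factors on the incoming and
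outgoing first channels turn this sum into a conductor $S^Z$ whose block
$Z(E)$ runs from $0$ to $Z_2$. Its Friedel phase gains
$\sum\arcsin\sigma_j$. Connect these channels to the measured leads through
the constant unitary junction $\mathcal J(A_1)$, where
\[
\mathcal J(A)=\begin{pmatrix}A&\tilde D\\D&-A^\dagger\end{pmatrix}.
\]
The composite $S$ is again a conductor. Its block is
$A=A_1+\tilde D_1Z(1+A_1^\dagger Z)^{-1}D_1$, which is the inverse M\"obius
map and runs from $A_1$ to $A_2$.

Put $d=\det(1+A_1^\dagger Z)$. The amplitudes entering $S^Z$ are obtained
from those entering $S$ by a block triangular matrix of determinant
$\det D_1/d$. The amplitudes leaving $S^Z$ are obtained from those leaving
$S$ by one of determinant $\det\tilde D_1/d^*$. Hence
$\det S=(d^*/d)\det S^Z$. By the last identity in Eq.~(\ref{mob}), $-\arg d$
gains $\sum\arg\mu_j$. Thus $\pi\mathcal N=\Theta$. If $A_1$ and $A_2$ are
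symmetric, so are $\mathcal J(A_1)$ and $Z_2$. The Takagi factorization of
$Z_2$ then makes $S^Z$, and hence $S$, symmetric.

If a norm equals one, carry out this construction for $\lambda A_1$ and
$\lambda A_2$. Along a subsequence the $2n\times2n$ matrices $S(E_i)$ converge
to unitary matrices $S_i$ with blocks $A_i$. Equation~(\ref{rule}), applied to
the whole of $S$, bounds half the sum of the eigenphases of
$S(E_1)^\dagger S(E_2)$ by $\Theta(\lambda A_1,\lambda A_2)$. With eigenphases
taken in $[0,2\pi)$, this sum is lower semicontinuous. So
$S_1^\dagger S_2=O\diag(e^{i\phi_j})O^\dagger$, with $O$ unitary and
$\frac12\sum\phi_j\le\Theta$. The conductor $S_1O\diag(b_j)O^\dagger$, with
gains $\phi_j$, has $\pi\mathcal N\le\Theta$ and hence $\pi\mathcal N=\Theta$.
In the symmetric case write $S_1=U^TU$. Then
$S_2=U^TO\diag(e^{i\phi_j})O^TU$ with $O$ real orthogonal, and we again
replace $e^{i\phi_j}$ by $b_j$.

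Finally, factors $b(E)$ inserted in a leak channel, equally on the way in and
on the way out, raise $\mathcal N$ by any amount without changing $A$. This
proves (I).

{\it Proof of (III).} Put $\xi=E-E_0$. Near $\xi=0$ consider
\[
\hat S(\xi)=\diag(1,e^{iu(\xi)})\,\mathcal J(A(E))\,\diag(1,e^{iv(\xi)}),
\]
where $u$ and $v$ are Hermitian matrix polynomials vanishing at $0$. This
matrix is unitary and analytic, and has block $A(E)$. The linear terms of $u$
and $v$ add
\[
P_hv'(0)P_h^\dagger+\hat S(0)^\dagger P_hu'(0)P_h^\dagger\hat S(0)
\]
to $\hat Q=-i\hat S(0)^\dagger\hat S'(0)$. Since $\|A\|<1$, the columns of
$(P_h,\hat S(0)^\dagger P_h)$ form a basis, so these additions fill a real
space of dimension $2n^2$. The map $\hat Q\mapsto P^\dagger\hat S(0)\hat QP$
from Hermitian $2n\times2n$ matrices to complex $n\times n$ matrices is onto.
Its kernel also has dimension $2n^2$, and so it consists exactly of these
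additions. For any $\eta>0$ we can therefore arrange that
\[
\hat Q=Q_{\min}+\eta\Lambda>0,\qquad
\Lambda=P_hP_h^\dagger+\hat S(0)^\dagger P_hP_h^\dagger\hat S(0),
\]
where $Q_{\min}$ is a minimizer in Eq.~(\ref{var}). Then
$\tr\hat Q=2\pi\rho_0+2n\eta$.

Write $\hat S(\xi)=\hat S(0)(1+\frac i2K)(1-\frac i2K)^{-1}$, where
$K=\sum_{j\ge1}K_j\xi^j$ is Hermitian and $K_1=\hat Q$. Adding $c\xi^{2j-1}$
to both $u$ and $v$ adds $c\Lambda$ to $K_{2j-1}$ and leaves the lower
coefficients unchanged. Fix $\ell$ with $2\ell-1\ge p$. Choosing $c$ large
for $j=2,\dots,\ell$ in turn makes the block Hankel matrix
$\mathsf H_0=(K_{j+l-1})_{j,l=1}^\ell$ positive definite.

Put $\mathsf H_1=(K_{j+l})_{j,l=1}^\ell$ and
$\mathsf R=\mathsf H_0^{-1/2}\mathsf H_1\mathsf H_0^{-1/2}$, and let
$\mathsf M_j$ be the block columns of $\mathsf H_0^{1/2}$. Then $\mathsf R$ is
Hermitian, $\mathsf R\mathsf M_j=\mathsf M_{j+1}$ for $j<\ell$, and
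$\mathsf M_j^\dagger\mathsf M_l=K_{j+l-1}$. Hence the rational function
$\xi\mathsf M_1^\dagger(1-\xi\mathsf R)^{-1}\mathsf M_1$ agrees with $K$
through order $2\ell-1$. It is Hermitian on the real axis and has nonnegative
imaginary part above it. Substituting it for $K$ gives a conductor with the
required derivatives and with $\rho(E_0)=\rho_0+n\eta/\pi$. This proves (III).

{\it Proof of (IV).} Consider the states $\varphi_j=\Psi(\epsilon_j)Pv_j$. No
flux is lost, so $S(\epsilon_j)Pv_j=Pu_j$. Equation~(\ref{pick}) then gives
\[
\varphi_j^\dagger\varphi_l=g_{jl},\qquad
\Psi(E)^\dagger\varphi_j=-i\,\frac{S(E)^\dagger Pu_j-Pv_j}{\epsilon_j-E}.
\]
Let $\Pi_{\mathcal E}=\sum\varphi_jg^+_{jl}\varphi_l^\dagger$ be the projector
on their span $\mathcal E$, and put
$Q_{\mathcal E}=\Psi^\dagger\Pi_{\mathcal E}\Psi\le Q$. Substitution yields
\[
\tr Q_{\mathcal E}=\tr(g^+h),\qquad
P^\dagger SQ_{\mathcal E}P=\sum_{jl}\alpha_jg^+_{jl}\beta_l^\dagger .
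\]
By Eq.~(\ref{var}),
\[
2\pi\rho_1=\min\{\tr\hat Q:\ \hat Q\ge Q_{\mathcal E},\
iP^\dagger S\hat QP=A'\}.
\]
The true $Q$ is admissible, and $Q_{\mathcal E}$ grows with $\mathcal E$. This
proves the first assertion.

Now let $S_0=1$ and $\mathcal K=\ker W_2^\dagger$. Assume that $W_2$ has rank
$m$ and that
\begin{equation}
\mathcal K+\ran W_1=\mathbb C^N,\qquad
(z-H)\mathcal K+\ran W_1=\mathbb C^N\quad\text{for all }z\in\mathbb C.
\label{gen}
\end{equation}
Together these conditions say that
$\left(\begin{smallmatrix}z_1-z_0H&W_1\\W_2^\dagger&0\end{smallmatrix}\right)$
has full row rank for all $(z_0,z_1)\ne(0,0)$. By elimination theory they
fail only on an algebraic set of parameters. For $m<n$ and $N\ge m$ this set
is proper, even among real parameters. Indeed, take a chain with nonzero
hopping, attach one leak channel to each of its first $m$ sites, and attach
one measured channel to each of its first $\min(m+1,N)$ sites. So the
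conditions hold almost everywhere.

We first show that $\mathcal E=\mathcal K$. An incident vector $v$ is lossless
exactly when $Cv=0$, where $C=P_h^\dagger SP=-iW_2^\dagger GW_1$. By the
definition of $G$, the lossless states at energy $\epsilon$ are therefore the
$\varphi\in\mathcal K$ with $(\epsilon-H)\varphi\in\ran W_1$. Let $\Pi_0$
project onto $\mathcal K$ along a subspace of $\ran W_1$. Put
$H_0=\Pi_0H|_{\mathcal K}$ and $\mathcal B=\mathcal K\cap\ran W_1$. The
condition becomes $(\epsilon-H_0)\varphi\in\mathcal B$, and
Eq.~(\ref{gen}) gives $(z-H_0)\mathcal K+\mathcal B=\mathcal K$ for all $z$.

By the Hautus test \cite{son}, the spaces $H_0^j\mathcal B$ with
$0\le j<\dim\mathcal K=N-m$ span $\mathcal K$. By pole placement \cite{son} we
may add to $H_0$ a map into $\mathcal B$ so that no $\epsilon_j$ is an
eigenvalue. This changes none of the preceding statements. The lossless
states at $\epsilon_j$ now form the space $(\epsilon_j-H_0)^{-1}\mathcal B$.
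By Lagrange interpolation, these spaces at $N-m$ distinct energies span
$\prod_j(\epsilon_j-H_0)^{-1}\sum_{l<N-m}H_0^l\mathcal B=\mathcal K$.

Next, $C$ has rank $m$ at every real $E$. If $\zeta^\dagger C=0$, then
$G^\dagger W_2\zeta$ is orthogonal to $\ran W_1$ and hence also to
$(E-H)\mathcal K$. So $\zeta=0$ by Eq.~(\ref{gen}). Since $C^\dagger C=D^2$ and
$BB^\dagger=\tilde D^2$, the block $B$ has rank $m$ too.

Put $\Gamma=(W_2^\dagger W_2)^{-1}$ and $J_h=(P_h,S^\dagger P_h)$. From
$\mathcal E=\mathcal K$ and $W_2^\dagger\Psi=iP_h^\dagger(S-1)$ we obtain
\[
Q_\perp:=Q-Q_{\mathcal E}
=J_h\begin{pmatrix}\Gamma&-\Gamma\\-\Gamma&\Gamma\end{pmatrix}J_h^\dagger .
\]
It remains to show that $\tr\hat Q\ge\tr Q_\perp$ for every $\hat Q\ge0$ with
$P^\dagger S\hat QP=P^\dagger SQ_\perp P$. For $v\in\ker C$ we have
$Q_\perp Pv=0$ and $SPv=PAv$. Hence
$(Pv)^\dagger\hat QPv=(Av)^\dagger P^\dagger S\hat QPv=0$, so $\hat QPv=0$.
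The orthogonal complement of $P\ker C$ has dimension $2m$ and is spanned by
the columns of $J_h$. Therefore
\[
\hat Q=J_h\begin{pmatrix}\Gamma_1&\Gamma_3\\
\Gamma_3^\dagger&\Gamma_2\end{pmatrix}J_h^\dagger,
\]
with a positive semidefinite middle factor. The constraint reads
$B\Gamma_3C=-B\Gamma C$, which forces $\Gamma_3=-\Gamma$. Positivity then
gives $\Gamma_1+\Gamma_2\ge2\Gamma$, and
$\tr\hat Q-\tr Q_\perp=\tr(\Gamma_1+\Gamma_2-2\Gamma)\ge0$. This proves (IV).

The same argument covers a single level with $S_0=1$ that is coupled to both
kinds of channel. A rotation of the leak channels reduces $m$ to one, so
$\mathcal K=0$ and no extra energies are needed. Thus $\rho_0=\rho$ for a
Breit--Wigner resonance at any leak strength. This includes a level that
decays mainly into the leak, for which $\arg\det A$ shows no net gain across
the resonance.

We now return to the stub of Ref.~\cite{deo99}. It has length $L$ and ends in
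a well of potential $V<0$, and $\hbar=2m_e=1$. Its end reflects with
amplitude $-a$, where $a=(q-k)/(q+k)$ and $q=(k^2-V)^{1/2}$. The junction with
the wire has reflection amplitude $-1/3$ and transmission amplitudes $2/3$.
With $w=ae^{2ikL}$, summing the multiple reflections gives
\[
t=\frac{2(1-w)}{3-w},\qquad r=-\frac{1+w}{3-w},\qquad
\det S=\pm e^{2ikL}\,\frac{3-w^*}{3-w},
\]
where $S$ includes the leak channel. Since $(2-t)(2-3t)=16w/(3-w)^2$, the
Friedel phase is, up to a constant,
\begin{equation}
\theta_F=\tfrac12\arg\left[(2-t)(2-3t)\right]. \label{stub}
\end{equation}
This is exact for every depth of the well, and it is continuous through the
minima of $|t|$. For $a\to1$ it becomes the Friedel phase of Ref.~\cite{tan}.

To compare with the general formula, let a prime now mean $d/dk$ at fixed
$a$, and let $\rho=\theta_F'/\pi$. The eigenvalues of $A$ are $-1$ and
$(1-3w)/(3-w)$, with constant eigenvectors. Equation~(\ref{cov}), applied to
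the second with the constant $A_1=1/3$, has $Z=-w$. This and direct
differentiation of $t$ and $r$ give
\[
\pi\rho-\pi\rho_0=L\,\frac{1-a}{1+a},\qquad
\pi\rho-\theta_t'=L\,\frac{1-a^2}{|1-w|^2},\qquad
\pi\rho-\theta_r'=L\,\frac{1-a^2}{|1+w|^2}.
\]
The last two expressions are the alternating deviations seen in
Ref.~\cite{deo99}. They are Lorentzian rather than Gaussian near their peaks,
which have height $Lq/k$. The first equals $Lk/q$ and has no peaks. At every
$k$ the general formula is thus at least as accurate as the better of the two
phases, although it uses no knowledge of the geometry.

To summarize, a leak turns the Friedel sum rule into the inequality
(\ref{rule}), and this inequality is all that the amplitudes at two energies
imply about the number of states between them. No upper bound follows from $A$
alone, because states can be hidden in the leak. When the leak has fewer
channels than are measured, Eq.~(\ref{rho1}) generically recovers the density
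of states exactly. We have not found the optimal bound from data at three or
more energies when the leak has at least as many channels as are measured.

\end{document}
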